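\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\st}{\leq_{\mathrm{st}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Sp}{(\mathrm{S}_p)}
\newcommand{\La}[1]{(\mathrm{L}_{#1})}
\newcommand{\bb}{\bar\beta}

\title{Sharp conditions for stochastic inequalities\\ between weighted sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y_i$ be i.i.d.\ positive random variables, let $p>1$, and let $p^{-1}+q^{-1}=1$. Yu [\textit{Bernoulli} \textbf{17} (2011) 1044--1053] gave a log-concavity condition under which $\sum a_iY_i$ decreases stochastically as $(a_1^q,\ldots,a_n^q)$ increases in the majorization order. We find the optimal form of this condition. It suffices that $Y_i^p$ have a density $x^{\alpha-1}g(x)$ with $g$ log-concave and $\alpha=\max\{1/2,1/p\}$, and no smaller $\alpha$ suffices. For $p\geq2$ the condition is also necessary for the inequality to survive exponential tilting of $Y_i^p$. The corresponding problem for $p<0$ is solved as well, with $\alpha=\max\{1/2,1/(1-p)\}$. We also show that Yu's theorem remains true when log-concavity is required only of a tail integral, if and only if $p\leq3/2$. Exact results for generalized gamma and Pareto variables follow.
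\end{abstract}

\section{Main results and examples}

The purpose of this paper is to determine how far the hypothesis of a stochastic inequality of Yu \cite{Yu} can be relaxed. Throughout, $Y,Y_1,Y_2,\ldots$ are i.i.d.\ with values in $(0,\infty)$, and weights lie in $\mathbf{R}_+=[0,\infty)$. The notation $X\st Z$ means that $\Pr(X>t)\leq\Pr(Z>t)$ for every $t$. The order $\st$ is preserved by convolution and by weak limits \cite{SS}.

For $a,b\in\mathbf{R}^n$ we write $a\prec b$ ($b$ \textit{majorizes} $a$) if $a$ is a convex combination of permutations of $b$. A function is \textit{Schur-concave} if it reverses this order; see \cite{MO}. A \textit{log-concave} function is allowed to vanish outside a convex set. We put $a^q=(a_1^q,\ldots,a_n^q)$.

Let $p>1$ or $p<0$, and let $q=p/(p-1)$, which is positive. We say that $Y$ has property $\Sp$ if, for every $n$ and all $a,b\in\mathbf{R}_+^n$,
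\[
a^q\prec b^q\quad\Longrightarrow\quad
\begin{cases}
\sum b_iY_i\st\sum a_iY_i, & p>1,\\[2pt]
\sum a_iY_i\st\sum b_iY_i, & p<0.
\end{cases}
\]
For $\alpha>0$, we say that $Y$ satisfies $\La{\alpha}$ if
\[
Y^p\text{ has a density of the form }x^{\alpha-1}g(x),\text{ with $g$ log-concave on $(0,\infty)$}.
\]
This condition becomes weaker as $\alpha$ decreases.

We first state three theorems, and then compare them with earlier work and give examples. Section~\ref{sec2} contains the proofs, apart from three elementary claims that are verified in the Appendix.

\begin{theorem}\label{thm1}
Let $p>1$ or $p<0$, and define
\[
\alpha_p=\max\Bigl\{\frac12,\ \frac1p,\ \frac1{1-p}\Bigr\}.
\]
Then $\La{\alpha_p}$ implies $\Sp$. For every $\alpha\in(0,\alpha_p)$, there is a distribution that satisfies $\La{\alpha}$ but not $\Sp$.
\end{theorem}

For $\sigma\geq0$, let $Y^{(\sigma)}$ have distribution proportional to $\e^{-\sigma y^p}\Pr(Y\in\mathrm{d}y)$. Each condition $\La{\alpha}$ passes from $Y$ to $Y^{(\sigma)}$. The next result, which assumes no regularity, shows that for $p\geq2$ and $p\leq-1$ the hypothesis of Theorem~\ref{thm1} is the weakest sufficient condition with this invariance.

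\begin{theorem}\label{thm2}
Let $p>1$ or $p<0$, and let $Y$ be non-degenerate. If $Y^{(\sigma)}$ has property $\Sp$ for every $\sigma\geq0$, then $Y$ satisfies $\La{1/2}$. Hence, for $p\geq2$ and for $p\leq-1$,
\[
Y^{(\sigma)}\text{ has property $\Sp$ for every $\sigma\geq0$}\quad\Longleftrightarrow\quad Y\text{ satisfies }\La{1/2}.
\]
\end{theorem}

Without this invariance, log-concavity can be moved from the density to a tail integral. Define
\[
T_\kappa(x)=E\bigl[Y^\kappa\,1(Y^p>x)\bigr],\qquad x\geq0.
\]

\begin{theorem}\label{thm3}
Let $p>1$ and $\kappa=\min\{p-1,1/2\}$. If $T_\kappa$ is finite and log-concave, then $\Sp$ holds. This implication is false for every $\kappa>p-1$. When $p>3/2$, it is false for every $\kappa>p/2-1/(8(p-1))$.
\end{theorem}

\begin{remark}
The hypothesis of Theorem~\ref{thm3} becomes weaker as $\kappa$ increases. Indeed, if $T_\kappa$ is log-concave, then $T_\kappa/T_\kappa(0)$ is the survival function of $\psi(Z)$, with $Z$ standard exponential and $\psi$ concave. For $\kappa'>\kappa$, the function $T_{\kappa'}(x)$ is a multiple of $\int_0^\infty 1(\psi(z)>x)\psi(z)^{(\kappa'-\kappa)/p}\e^{-z}\dd z$, which is log-concave by Pr\'ekopa's theorem \cite{Prekopa}. This device is standard in the theory of increasing failure rates; see, e.g., \cite{Savits}.
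\end{remark}

The closest earlier result is Theorem 2 of Yu \cite{Yu}, which proved a conjecture of Hitczenko \cite{Hitczenko} and extended work of Hu and Lin \cite{HuLin}.

\begin{theorem}[Yu]\label{thmYu}
Let $p>1$, and let $Y$ have a density $f$ such that $\min\{0,2/p-1\}\log x+\log f(x^{1/p})$ is concave. Then $\Sp$ holds.
\end{theorem}

Yu's hypothesis is $\La{\alpha}$ with $\alpha=\max\{1/p,1/q\}$. In the notation of Theorem~\ref{thmYu}, our hypothesis for $p>1$ is that
\[
\min\{0,\,1/p-1/2\}\log x+\log f(x^{1/p})\quad\text{is concave}.
\]
Thus Theorem~\ref{thm1} halves Yu's coefficient when $p>2$. When $1<p\leq2$ its first assertion is Yu's, and only the optimality is new. In that range Yu assumes that $f(x^{1/p})$ is log-concave, while
\[
T_{p-1}(x)=\frac1p\int_x^\infty f(z^{1/p})\dd z .
\]
Theorem~\ref{thm3} says that log-concavity of this integral is enough precisely when $p\leq3/2$, because $p/2-1/(8(p-1))<p-1$ for $p>3/2$.

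The case $0<p<1$, which we do not treat, goes back to Karlin and Rinott \cite{KR}. Pan, Xu and Hu \cite[Section 3]{PXH} used their Pr\'ekopa--Leindler argument to show that $\La1$ implies $\Sp$ for $p<0$; Theorem~\ref{thm1} lowers $1$ to the optimal value. For $p>1$, the general theorem of \cite{PXH} gives $\Sp$ when $Y^p$ is a smooth monotone concave function of a variable with a log-concave density. In that case $T_0$ is log-concave, so Theorem~\ref{thm3} contains this result. For extensions to non-identically distributed or dependent summands, see \cite{XH,PXH,MPH}.

Theorem~\ref{thm3} covers new distributions for every $p>1$. It applies to any density proportional to
\begin{equation}\label{haz}
y^{p-1-\kappa}\lambda(y^p)\,\e^{-\Lambda(y^p)},\qquad \Lambda(x)=\int_0^x\lambda(z)\dd z,
\end{equation}
with $\lambda$ increasing. If $\lambda(0)>0$ and $\lambda$ has a jump, then $T_0$ is not log-concave and no $\La{\alpha}$ holds.

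Property $\Sp$ gives two-sided bounds. For $p>1$,
\begin{equation}\label{bounds}
\Bigl(\sum b_i^q\Bigr)^{1/q}Y\ \st\ \sum b_iY_i\ \st\ \Bigl(n^{-1}\sum b_i^q\Bigr)^{1/q}\sum Y_i,
\end{equation}
and for $p<0$ both inequalities are reversed. For $p<0$, property $\Sp$ also implies the conclusion of Theorem 1 of \cite{Yu}, that $\sum a_iY_i\st\sum b_iY_i$ whenever $\log a\prec\log b$. The reason is that $a^q$ is then weakly submajorized by $b^q$ \cite[Section 5.A]{MO}.

We turn to examples. The necessity assertions in the two corollaries are proved at the end of Section~\ref{sec2}; sufficiency is immediate from Theorem~\ref{thm1}.

\begin{corollary}\label{cor1}
Let $p\geq2$ or $p<0$, and let $Y^p$ have a gamma distribution with shape $\alpha$. Then $\Sp$ holds if and only if $\alpha\geq\alpha_p$. In particular:
\begin{enumerate}
\item[(1)] for $p\geq2$ and $f(y)\propto y^{\nu-1}\e^{-y^p}$, property $\Sp$ holds if and only if $\nu\geq p/2$;
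\item[(2)] an inverse gamma variable has property $(\mathrm{S}_{-1})$, in which $q=1/2$, if and only if its shape is at least $1/2$.
\end{enumerate}
\end{corollary}

In case 1, Theorem~\ref{thmYu} requires $\nu\geq p-1$. The boundary of case 2 is the L\'evy distribution, for which the two weighted sums have the same law.

\begin{corollary}\label{cor2}
\begin{enumerate}
\item[(1)] If $\Pr(Y\leq y)=y^\nu$ on $(0,1)$, with $\nu\geq1$, then $\Sp$ holds with $p=2\nu$.
\item[(2)] If $\Pr(Y>y)=y^{-k}$ on $(1,\infty)$, with $0<k\leq1/2$, then $\Sp$ holds with $q=k$, and with no $q\in(k,1)$.
\end{enumerate}
\end{corollary}

The earlier results give $p=\nu+1$ in case 1 and $q=k/(1+k)$ in case 2. Case 2 bears on the aggregation of infinite-mean risks. For such Pareto variables the lower bound $(\sum b_i)Y\st\sum b_iY_i$ is known; see \cite{CHSZ} and the references there. The reversed form of \eqref{bounds} adds the upper bound $(\sum b_i^k)^{1/k}Y$, whose tail is asymptotically equal to that of $\sum b_iY_i$.

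Some questions remain. For $1<p<2$ and $-1<p<0$ the constant in Theorem~\ref{thm1} is optimal, but we have no characterization like that in Theorem~\ref{thm2}. For $1<p<2$ we know only that the gamma family has property $\Sp$ when $\alpha\geq1/p$ and lacks it when $\alpha<1/2$. We also do not know the best $\kappa$ in Theorem~\ref{thm3} when $p>3/2$.

\section{Proofs}\label{sec2}

The proofs of Theorems~\ref{thm1} and~\ref{thm3} differentiate a distribution function and pair the positive part of the resulting integral with its negative part. This strategy is due to Proschan \cite{Proschan}, and the pairing used for Theorem~\ref{thm1} is that of Yu \cite{Yu}. The new points are the estimates for paired terms and, for Theorem~\ref{thm3}, a pairing adapted to the distribution.

Write $m=p-1$ and $\bb=1-\beta$. Majorization is generated by steps that alter two coordinates, so it suffices to take $n=2$. Our hypotheses are unaffected by rescaling $Y$. Hence it is enough to show that
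\[
h(\beta)=\Pr\bigl(\beta^{1/q}Y_1+\bb^{1/q}Y_2\leq1\bigr)
\]
increases on $(1/2,1)$ when $p>1$ and decreases there when $p<0$. The endpoints follow by continuity.

Suppose that $Y$ has distribution function $F$ and a bounded density $f$ with finitely many discontinuities. Then $h(\beta)=\int F(z)f(y)\dd y$, where $z=\beta^{-1/q}(1-\bb^{1/q}y)$, and dominated convergence allows differentiation under the integral. Parametrize the line $\beta u+\bb v=1$ by
\[
u=1+\bb s,\qquad v=1-\beta s,\qquad -1/\bb<s<1/\beta,
\]
so that $s=u-v$. If $y=\bb^{1/p}v$, then $z=\beta^{1/p}u$ and $\partial z/\partial\beta=-q^{-1}\beta^{-1/q}s$. Therefore
\begin{equation}\label{deriv}
h'(\beta)=-\frac{(\beta\bb)^{1/p}}{q}\,I,\qquad I=\int_{-1/\bb}^{1/\beta}s\,f(\beta^{1/p}u)f(\bb^{1/p}v)\dd s.
\end{equation}
We must show that $I\leq0$ for $p>1$ and $I\geq0$ for $p<0$. Fix $\beta\in(1/2,1)$ and put
\[
x_1=\beta u^p,\qquad x_2=\bb v^p.
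\]
Quantities evaluated at two points $s_-<0<s_+$ will carry the corresponding sign as a subscript or superscript.

\begin{proof}[Proof of Theorem~\ref{thm1}, first assertion]
Let $\alpha=\alpha_p$. With $x=y^p$ we have $f(y)=|p|\,x^{\alpha-1/p}g(x)$. Integrability forces the log-concave function $g$ to decay at least exponentially, and $\alpha\geq1/p$. So $f$ is bounded and \eqref{deriv} applies. Up to a positive factor,
\[
I=\int s\,(uv)^{\alpha p-1}G\dd s,\qquad G=g(x_1)g(x_2).
\]
The function $L(s)=x_1+x_2$ is strictly convex, and $L'(s)=p\beta\bb(u^m-v^m)$ has the sign of $s$. If $p>1$, the limits of $L$ at the left and right endpoints are $\bb^{-m}$ and $\beta^{-m}$, and the first is the larger. If $p<0$, both limits are infinite. Thus each $s_+>0$ has a unique partner $s_-<0$ with $L(s_-)=L(s_+)$, and for $p<0$ every negative $s$ is a partner.

Use $L$ as the variable of integration on each side of $0$. For $p>1$ the negative $s$ without a partner contribute non-positively to $I$. It therefore suffices to prove
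\begin{equation}\label{goal}
W_+G_+\leq W_-G_-\quad(p>1),\qquad W_+G_+\geq W_-G_-\quad(p<0),
\end{equation}
where
\[
W=\frac{(uv)^{\alpha p-1}(u-v)}{p(u^m-v^m)}>0.
\]
Define $A=\log(v_-/u_+)$ and $B=\log(u_-/v_+)$. The following is proved in the Appendix.

\begin{claim}\label{claim1}
We have $A,B\geq0$. Moreover, $A\leq B$ if $p>1$, and $A\geq\min\{1,|p|\}B$ if $p<0$.
\end{claim}

Consider first the factor $G$. The pairs $(x_1^+,x_2^+)$ and $(x_1^-,x_2^-)$ have the same sum. If $p>1$, then $v_+\leq u_-$ and $v_+<v_-$ give $x_2^+\leq\min\{x_1^-,x_2^-\}$. So the first pair majorizes the second, and $G_+\leq G_-$ by log-concavity. If $p<0$, then $v_-\geq u_+$ and $v_->v_+$ give $x_2^-\leq\min\{x_1^+,x_2^+\}$, so $G_+\geq G_-$.

It remains to compare $W_+$ with $W_-$. If $1<p\leq2$, then $\alpha p=1$ and
\[
1/W=pm\int_0^1\bigl(tu+(1-t)v\bigr)^{p-2}\dd t
\]
is symmetric in $(u,v)$ and non-increasing in each variable. Since $v_+\leq u_-$ and $u_+\leq v_-$, we get $W_+\leq W_-$.

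In the other cases $|m|\geq1$. With $r=\frac12|\log(u/v)|$,
\[
|p|\,W=(uv)^{(\alpha-1/2)p}\,\e^{-\Omega(r)},\qquad \Omega(r)=\log\frac{\sinh(|m|r)}{\sinh r}.
\]
Because $x\coth x$ increases and $x\coth x-x$ decreases on $(0,\infty)$, we have $0\leq\Omega'\leq|m|-1$. Also,
\[
\log\frac{W_+}{W_-}=-\Bigl(\alpha-\frac12\Bigr)p\,(A+B)-\bigl[\Omega(r_+)-\Omega(r_-)\bigr],\qquad r_+-r_-=\frac{B-A}2.
\]
If $p\geq2$ or $p\leq-1$, then $\alpha=1/2$, and Claim~\ref{claim1} gives $W_+\leq W_-$ or $W_+\geq W_-$, respectively. Finally, let $p=-k$ with $0<k<1$, so that $\alpha=1/(1+k)$ and $|m|-1=k$. If $B\leq A$, both terms in $\log(W_+/W_-)$ are non-negative. If $B>A$, then
\[
\log\frac{W_+}{W_-}\geq\frac{k(1-k)}{2(1+k)}(A+B)-\frac k2(B-A)=\frac{k}{1+k}(A-kB)\geq0
\]
by Claim~\ref{claim1}. This proves \eqref{goal}.
\end{proof}

The proof of Theorem~\ref{thm2} is a weak form of Laplace's method. We use two published facts.
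\begin{itemize}
\item The convolution of two non-negative Schur-concave functions is Schur-concave \cite{MO74}.
\item A weak limit of distributions on $\mathbf{R}$ with log-concave densities is a point mass or has a log-concave density \cite{Borell}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $\mu$ be the law of $Y^p$, and let $\tilde\mu(\mathrm{d}x)=\sqrt x\,\mu(\mathrm{d}x)$. We must show that $\tilde\mu$ has a log-concave density. In this proof $x=(x_1,x_2)$ is a general point of $(0,\infty)^2$, and $R=x_1+x_2$, $w=x_1/R$, $\bar w=1-w$. For $0<\beta<1$,
\[
\bigl(\beta^{1/q}x_1^{1/p}+\bb^{1/q}x_2^{1/p}\bigr)^p=RH(\beta,w),\qquad H(\beta,w)=\bigl(\beta^{1/q}w^{1/p}+\bb^{1/q}\bar w^{1/p}\bigr)^p.
\]
H\"older's inequality (reversed if $p<0$) gives $H\leq1$, with equality only if $\beta=w$. Taylor expansion gives
\begin{equation}\label{taylor}
1-H(\beta,w)\sim\frac{(\beta-w)^2}{2qw\bar w},\qquad\beta\to w,
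\end{equation}
locally uniformly in $w$. The function $H$ extends continuously to $w=0$ and $w=1$, with values below $1$. By compactness, for each compact $K\subset(0,1)$ there is $c>0$ such that $1-H\geq c(\beta-w)^2$ for all $\beta\in K$ and $w\in(0,1)$.

For $z=(\tau\beta,\tau\bb)\in(0,\infty)^2$, define
\[
Q_\sigma(z)=\frac{\sigma^{3/2}\tau^{1/2}}{\sqrt{2\pi q}}\iint1\bigl(RH(\beta,w)>\tau\bigr)\,\e^{-\sigma(R-\tau)}\mu(\mathrm{d}x_1)\mu(\mathrm{d}x_2),
\]
and set $Q_\sigma=0$ on the rest of $\mathbf{R}^2$. For either sign of $p$, property $\Sp$ for $Y^{(\sigma)}$ implies that $Q_\sigma$ is Schur-concave.

Let $\zeta$ be continuous with compact support in $(0,\infty)^2$. We have $\mathrm{d}z=\tau\dd\tau\dd\beta$. Apply Fubini's theorem and substitute $\tau=RH-s/\sigma$ and $\beta=w+\xi/\sqrt\sigma$. This gives $\int\zeta Q_\sigma\dd z=\iint N_\sigma(x)\,\mu(\mathrm{d}x_1)\mu(\mathrm{d}x_2)$, where
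\[
N_\sigma(x)=\frac1{\sqrt{2\pi q}}\int_{\mathbf{R}}\int_0^\infty\tau^{3/2}\zeta(\tau\beta,\tau\bb)\,\e^{-s-\sigma R(1-H)}\dd s\dd\xi
\]
and the integrand is zero unless $\tau>0$ and $0<\beta<1$. Where the integrand is non-zero, $\beta$ lies in a fixed compact subset of $(0,1)$, and $R\geq\tau$ is bounded away from $0$. The integrand is therefore bounded by $C\e^{-s-c'\xi^2}$, uniformly in $x$ and $\sigma$. By \eqref{taylor}, as $\sigma\to\infty$,
\[
N_\sigma(x)\to R^{3/2}\zeta(x)\sqrt{w\bar w/R}=\sqrt{x_1x_2}\,\zeta(x)
\]
boundedly. Hence $\int\zeta Q_\sigma\dd z\to\int\zeta\dd(\tilde\mu\otimes\tilde\mu)$.

Let $\chi_\delta$ be the triangular density on $[-\delta,\delta]$, and let $g_\delta=\tilde\mu*\chi_\delta$. Since $\chi_\delta$ is log-concave, $\chi_\delta\otimes\chi_\delta$ is Schur-concave, and so is $Q_\sigma*(\chi_\delta\otimes\chi_\delta)$. Letting $\sigma\to\infty$, we find that $g_\delta\otimes g_\delta$ is Schur-concave on $(\delta,\infty)^2$. In particular,
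\[
g_\delta(t)^2\geq g_\delta(t-d)\,g_\delta(t+d),\qquad t\pm d>\delta.
\]
Being continuous, $g_\delta$ is log-concave on $(\delta,\infty)$.

Take a compact interval $J\subset(0,\infty)$ whose endpoints are not atoms of $\mu$ and whose interior contains two points of the support of $\mu$. As $\delta\to0$, the normalized restriction of $g_\delta(t)\dd t$ to $J$ converges weakly to the normalized restriction of $\tilde\mu$. The latter therefore has a log-concave density. Letting $J$ increase to $(0,\infty)$ proves $\La{1/2}$. The stated equivalence now follows from the first assertion of Theorem~\ref{thm1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}, first assertion]
Here $\kappa=\min\{m,1/2\}$. Put $\varepsilon=m-\kappa\geq0$.

We begin with an approximation. Write $T_\kappa=T_\kappa(0)\e^{-\Lambda}$, where $\Lambda$ is convex, non-decreasing and finite near $0$. The law of $Y^p$ is $-x^{-\kappa/p}\dd T_\kappa(x)$. Let $\lambda$ be the right derivative of $\Lambda$, taken to be $\infty$ where $\Lambda=\infty$, and define
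\[
\lambda_j(x)=\frac1j+j\int_x^{x+1/j}\min\{\lambda(z),j\}\dd z,\qquad\Lambda_j(x)=\int_0^x\lambda_j(z)\dd z.
\]
Then $\Lambda_j\to\Lambda$ except possibly at one point, and the $\lambda_j$ are uniformly bounded near $0$. Since $\kappa/p<1$, the measures $x^{-\kappa/p}\lambda_j\e^{-\Lambda_j}\dd x$, once normalized, converge weakly to the law of $Y^p$. We may therefore assume that $f$ has the form \eqref{haz} with $\lambda$ positive, bounded, continuous and non-decreasing.

Now \eqref{deriv} applies. Up to a positive factor,
\[
I=\int s\,(uv)^\varepsilon\lambda(x_1)\lambda(x_2)\,\e^{-\Phi(s)}\dd s,\qquad\Phi(s)=\Lambda(x_1)+\Lambda(x_2).
\]
The derivative $\Phi'(s)=p\beta\bb\,[\lambda(x_1)u^m-\lambda(x_2)v^m]$ is strictly increasing, and $\Phi'(0)\geq0$. So $\Phi$ attains its minimum at some $s_0\leq0$. Its limits at the left and right endpoints are $\Lambda(\bb^{-m})$ and $\Lambda(\beta^{-m})$, and the first is the larger. Thus each $s_+>0$ has a unique partner $s_-<s_0$ with $\Phi(s_-)=\Phi(s_+)$.

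Discard the negative $s$ that are not partners, and use $\Phi$ as the variable of integration. To obtain $I\leq0$ it suffices to prove
\begin{equation}\label{goal3}
M_+\geq M_-,\qquad\text{where }M=\frac{u^m/\lambda(x_2)-v^m/\lambda(x_1)}{(u-v)(uv)^\varepsilon}.
\end{equation}
Note that $M_+$ and $M_-$ are positive.

Put $y_i=x_i^{1/p}$. Then $\beta^{1/q}(y_1^+-y_1^-)=\bb^{1/q}(y_2^--y_2^+)>0$, so $[y_1^-,y_1^+]$ is shorter than $[y_2^+,y_2^-]$. The convex, strictly increasing function $\Lambda(y^p)$ has equal increments over these intervals. This is impossible if $y_1^-\leq y_2^+$. Hence
\begin{equation}\label{order}
x_2^+<x_1^-,\qquad\Lambda(x_1^+)-\Lambda(x_2^-)=\Lambda(x_1^-)-\Lambda(x_2^+)>0.
\end{equation}
For $0<\theta\leq1$ and $u>v>0$, define
\[
V_\theta(u,v)=\frac{u^m-\theta v^m}{(u-v)(uv)^\varepsilon}.
\]
The Appendix establishes two inequalities for this function.

\begin{claim}\label{claim2}
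If $x_1^-\geq x_2^-$, then $V_1(u_+,v_+)\geq m\geq V_1(v_-,u_-)$.
\end{claim}

\begin{claim}\label{claim3}
If $0<\theta\leq1$ and $x_1^++\theta x_2^+=x_2^-+\theta x_1^-$, then $V_\theta(u_+,v_+)\geq V_\theta(v_-,u_-)$.
\end{claim}

Suppose first that $x_1^-\geq x_2^-$. Since $\lambda$ is non-decreasing and $x_2^+<x_1^-<x_1^+$, Claim~\ref{claim2} gives
\[
M_+\geq\frac{V_1(u_+,v_+)}{\lambda(x_2^+)}\geq\frac{V_1(v_-,u_-)}{\lambda(x_1^-)}\geq M_-.
\]
Otherwise $x_2^+<x_1^-<x_2^-<x_1^+$. Let $\lambda_*$ and $\lambda^*$ be the averages of $\lambda$ over $[x_2^+,x_1^-]$ and $[x_2^-,x_1^+]$. Then
\[
\lambda(x_2^+)\leq\lambda_*\leq\lambda(x_1^-)\leq\lambda(x_2^-)\leq\lambda^*\leq\lambda(x_1^+).
\]
By \eqref{order}, the hypothesis of Claim~\ref{claim3} holds with $\theta=\lambda_*/\lambda^*$. Therefore
\[
M_+\geq\frac{V_\theta(u_+,v_+)}{\lambda_*}\geq\frac{V_\theta(v_-,u_-)}{\lambda_*}\geq M_-.
\]
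This proves \eqref{goal3}.
\end{proof}

\begin{proof}[Proof of the optimality assertions]
Four examples are needed.

(a) Let $Y^p$ be gamma with shape $\alpha<1/2$. Each $Y^{(\sigma)}$ is distributed as a multiple of $Y$, and $x^{\alpha-1/2}\e^{-x}$ is not log-concave. By Theorem~\ref{thm2}, $\Sp$ fails.

(b) Let $p<0$, and suppose that $\Pr(Y>t)\sim ct^{-k}$ as $t\to\infty$, with $c,k>0$. Property $\Sp$ would give $\max\{Y_1,Y_2\}\leq Y_1+Y_2\st2^{1/q}Y$. Comparing tails yields $2\leq2^{k/q}$, that is, $q\leq k$. This completes Corollary~\ref{cor2}. If $Y^p$ is gamma with shape $\alpha$, then $k=\alpha|p|$, and $q\leq k$ means $\alpha\geq1/(1-p)$.

Examples (a) and (b) complete Corollary~\ref{cor1}, and Theorem~\ref{thm1} for $p\geq2$ and $p<0$. In the remaining examples $p>1$, and $U$ has distribution function $y^\nu$ on $(0,1)$. We take $a=(1,1)$ and, for small $\delta>0$,
\[
b_{1,2}=(1\pm q\delta)^{1/q}=1\pm\delta-\tfrac12(q-1)\delta^2+O(\delta^3).
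\]
Then $a^q\prec b^q$, so $\Sp$ requires
\begin{equation}\label{req}
\Pr(b_1Y_1+b_2Y_2\leq t)\geq\Pr(Y_1+Y_2\leq t).
\end{equation}

(c) Let $\alpha<1/p$, $\nu=\alpha p<1$ and $Y=U$. Then $\La{\alpha}$ holds. Put $C=\Pr(Y_1+Y_2\leq1)$. The measure $\nu^2(y_1y_2)^{\nu-1}\dd y_1\dd y_2$ on the positive quadrant gives the triangle $\{b_1y_1+b_2y_2\leq1\}$ the mass $C(b_1b_2)^{-\nu}=C+O(\delta^2)$. For small $\delta$, this triangle contains the rectangle $(0,\delta/3)\times(1,1+\delta/3)$. The rectangle lies outside the unit square and has mass of exact order $\delta^{1+\nu}$. Since $1+\nu<2$, inequality \eqref{req} fails at $t=1$. This completes Theorem~\ref{thm1}.

(d) By the Remark after Theorem~\ref{thm3}, we need only consider $\kappa<p$. Let $\nu=p-\kappa$. Let $Y=U$ with probability $\eta$, and $Y=1$ otherwise. Then $T_\kappa$ is affine on $[0,1)$ and zero afterwards, so it is log-concave. Fix $z\in(0,1)$, take $t=1+z$, and put
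\[
Z(\delta)=\frac{t-b_1}{b_2}=z-(1-z)\delta+\Bigl[\frac{q-1}2(1+z)-(1-z)\Bigr]\delta^2+O(\delta^3).
\]
For fixed small $\delta$, the left side of \eqref{req} is $\eta[Z(\delta)^\nu+Z(-\delta)^\nu]+O(\eta^2)$, and the right side is $2\eta z^\nu+O(\eta^2)$. If $\Sp$ holds for every $\eta$, the coefficient of $\delta^2$ in $Z(\delta)^\nu$ must be non-negative. With $w=z/(1-z)$, this says that
\[
\nu-1+(q-3)w+2(q-1)w^2\geq0\qquad\text{for all }w>0.
\]
Letting $w\to0$ gives $\nu\geq1$, that is, $\kappa\leq p-1$. If $p>3/2$, then $q<3$, and minimizing over $w$ gives
\[
\nu\geq1+\frac{(3-q)^2}{8(q-1)}=\frac p2+\frac1{8(p-1)}.
\]
This completes Theorem~\ref{thm3}.
\end{proof}

\appendix
\section*{Appendix: Proofs of Claims 1--3}

\begin{proof}[Proof of Claim~\ref{claim1}]
The two points lie on the line $\beta u+\bb v=1$ and have the same value of $L$. Hence
\[
\beta(u_+-u_-)=\bb(v_--v_+),\qquad\beta(u_+^p-u_-^p)=\bb(v_-^p-v_+^p).
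\]
So the chords of $x^p$ over $[u_-,u_+]$ and $[v_+,v_-]$ are parallel, and the first interval is the shorter. Multiplying the four endpoints by a constant does not change $A$ or $B$, so we may assume that the common slope is $p$.

The function $\varphi(x)=x^p-px$ is strictly convex, with its minimum at $1$. Both intervals belong to the nested family of intervals $[\xi,\eta]$ with $\xi<1<\eta$ and $\varphi(\xi)=\varphi(\eta)$. Thus $[u_-,u_+]\subset[v_+,v_-]$, that is, $A,B\geq0$. In passing from the smaller interval to the larger, $\log\eta$ increases by $A$ and $\log(1/\xi)$ increases by $B$. It therefore suffices to bound
\[
D=\frac{\mathrm{d}\log\eta}{\mathrm{d}\log(1/\xi)}=-\frac{\xi\varphi'(\xi)}{\eta\varphi'(\eta)}=\frac{\xi-\xi^p}{\eta^p-\eta}.
\]

Let $|p|\geq1$ and $r=\frac12\log(\eta/\xi)$. From $\eta^p-\xi^p=p(\eta-\xi)$ and the concavity of $\tanh$ on $(0,\infty)$,
\[
\frac{\eta^p+\xi^p}{\eta+\xi}=\frac{p\tanh r}{\tanh(pr)}\geq1.
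\]
Hence $D-1=(\eta+\xi-\eta^p-\xi^p)/(\eta^p-\eta)$ is non-positive for $p>1$ and non-negative for $p\leq-1$.

Now let $p=-k$ with $0<k<1$. Using $\xi^{-k}=\eta^{-k}+k(\eta-\xi)$, we find
\[
D-k=\frac{(1+k)(\eta^{-k}-\xi)}{\eta-\eta^{-k}}.
\]
The arithmetic--geometric mean inequality gives $\eta^{k^2}\leq k\eta+(1-k)\eta^{-k}$, which says that $\varphi(\eta^{-k})\leq\varphi(\eta)=\varphi(\xi)$. Since $\varphi$ decreases on $(0,1)$, we have $\eta^{-k}\geq\xi$. Thus $D\geq k$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim2}]
With $r=\frac12\log(u/v)$,
\[
V_1(u,v)=(uv)^{(m-1)/2-\varepsilon}\,\frac{\sinh(mr)}{\sinh r}.
\]
The exponent is negative, and it equals $-m/2$ when $m>1$.

We have $u_++v_+=2-(\beta-\bb)s_+\leq2$, so $u_+v_+\leq1$. If $m>1$, then $\sinh(mr)\geq m\sinh r$ gives $V_1(u_+,v_+)\geq m$. If $m\leq1$, the same bound follows from the convexity of $x^{m-1}$:
\[
V_1(u_+,v_+)\geq\frac{u_+^m-v_+^m}{u_+-v_+}\geq m\Bigl(\frac{u_++v_+}2\Bigr)^{m-1}\geq m.
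\]

For the other point, let $r=\frac12\log(v_-/u_-)$ and $d=\frac12\log(\beta/\bb)$. The hypothesis $x_1^-\geq x_2^-$ means that $d\geq pr$. From $\beta u_-+\bb v_-=1$ and the convexity of $\log\cosh$,
\[
\sqrt{u_-v_-}=\frac{\cosh d}{\cosh(d-r)}\geq\frac{\cosh(pr)}{\cosh(mr)}=:\Gamma\geq1.
\]
If $m\leq1$, then $\sinh(mr)\leq m\sinh r$ gives $V_1(v_-,u_-)\leq m$. If $m>1$, the inequality $\tanh(mr)\leq m\tanh r$ and the convexity of $\log\cosh$ give
\[
\frac{\sinh(mr)}{\sinh r}\leq m\,\frac{\cosh(mr)}{\cosh r}\leq m\Gamma^{m-1}.
\]
Hence $V_1(v_-,u_-)\leq m/\Gamma\leq m$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim3}]
Let $C=x_1^++\theta x_2^+$. For $\gamma\in[\bb,\beta]$ and $\bar\gamma=1-\gamma$, consider the system
\[
\gamma u+\bar\gamma v=1,\qquad\gamma u^p+\theta\bar\gamma v^p=C,\qquad u>v>0.
\]
It is solved by $(u_+,v_+)$ when $\gamma=\beta$, and by $(v_-,u_-)$ when $\gamma=\bb$. Along the segment from $(1,1)$ to $(1/\gamma,0)$, the function $\gamma u^p+\theta\bar\gamma v^p$ increases from $\gamma+\theta\bar\gamma$ to $\gamma^{-m}$, with positive derivative in the interior. Also,
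\[
\gamma+\theta\bar\gamma\leq\beta+\theta\bb<C<\beta^{-m}\leq\gamma^{-m}.
\]
So the system has a unique solution for each $\gamma$, and it depends smoothly on $\gamma$. Put
\[
z=\frac vu,\qquad k=\theta z^m,\qquad\omega=\frac1{1-z}-\frac m{1-k}.
\]
Differentiating the system in $\gamma$ gives
\[
\frac{u'}u=-\frac{(1-z)(\omega+m)}{p\gamma},\qquad\frac{v'}v=-\frac{(1-z)(1-\omega)}{p\bar\gamma z}.
\]
The derivatives of $\log V_\theta$ with respect to $\log u$ and $\log v$ are $-(\omega+\varepsilon)$ and $\omega+\kappa-1$. Therefore
\[
p\,\frac{\mathrm{d}}{\mathrm{d}\gamma}\log V_\theta=\frac{K_1}\gamma-\frac{K_2}{\bar\gamma},
\]
where
\[
K_1=(1-z)(\omega+m)(\omega+\varepsilon),\qquad K_2=\frac{1-z}z(1-\omega)(\omega+\kappa-1).
\]
Let $\vartheta=\theta^{\kappa/m}$ and $\rho=\sqrt{1-\vartheta^2}$, which do not depend on $\gamma$. We show that
\[
K_2\leq\kappa\rho\leq K_1.
\]
The claim then follows, because $1/\gamma-1/\bar\gamma$ has integral zero over $[\bb,\beta]$.

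Define
\[
k_0=k^{\kappa/m}=\vartheta z^\kappa,\qquad y=\frac{\kappa(1-z)}{1-k_0},\qquad\omega_0=\frac1{1-z}-\frac\kappa{1-k_0}.
\]
Then $(1-z)\omega_0=1-y$ and $(1-z)(\omega_0+\kappa)=1-k_0y$. For $0<c<1$, the function $x/(1-c^x)$ increases and $x/(1-c^x)-x$ decreases in $x>0$. Taking $c=k^{1/m}$ and using $\kappa\leq m$, we obtain
\[
\omega\leq\omega_0,\qquad\omega+m\geq\omega_0+\kappa,\qquad\omega+\varepsilon\geq\omega_0.
\]

We first bound $K_1$. Since $(1-\vartheta z^x)/x$ decreases in $x$ and $\kappa\leq1/2$,
\[
\frac1y\geq\frac{2(1-\vartheta\sqrt z)}{1-z}=1+\rho+\frac{\bigl(\sqrt{1-\rho}-\sqrt{(1+\rho)z}\bigr)^2}{1-z}\geq1+\rho.
\]
Thus $y\leq1$ and $1-y\geq\rho y$. In particular $\omega_0\geq0$, and
\[
K_1\geq\frac{(1-k_0y)(1-y)}{1-z}\geq\frac{(1-k_0)\rho y}{1-z}=\kappa\rho.
\]

To bound $K_2$, we may assume that $K_2>0$. The factors $1-\omega$ and $\omega+\kappa-1$ have sum $\kappa$, so both lie in $(0,\kappa)$. Consequently,
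\[
K_2\leq\kappa\,\frac{1-z}z\min\{\kappa,\ \omega_0+\kappa-1\}=\kappa\min\Bigl\{(1-k_0)\frac yz,\ 1-k_0\frac yz\Bigr\}\leq\kappa(1-k_0).
\]
The last step uses the first entry of the minimum if $y\leq z$, and the second otherwise. Moreover, $\omega_0+\kappa-1>0$ means that $k_0y<z$. Together with Bernoulli's inequality, this gives
\[
\frac1{k_0}-1>\kappa\Bigl(\frac1z-1\Bigr)\geq\frac{z^{-2\kappa}-1}2=\frac12\Bigl(\frac{\vartheta^2}{k_0^2}-1\Bigr).
\]
Rearranging yields $(1-k_0)^2<1-\vartheta^2=\rho^2$. Hence $K_2\leq\kappa\rho$.
\end{proof}

\end{document}
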